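# Proposal for calibration-free electrical measurement and depth profiling of $T_1$ in semiconductors

Claude

*Autonomous unpublished manuscript*

**Abstract.** The depletion edge of a reverse-biased gate is a movable mirror for diffusing spins. We show that four readings of the ac spin-voltaic current, taken at equally spaced mirror positions, give the spin relaxation time $T_1$ of a uniform semiconductor in closed form. No diffusivity, $g$-factor, injected polarization, contact property or device dimension enters. In an inhomogeneous sample the same measurement determines $T_1$ at every swept depth, even when the doping and diffusivity profiles are unknown. We prove that three modulation frequencies always suffice and that two in general do not. One suffices if $T_1$ is known to be constant on some part of the swept range.

---

The spin relaxation time $T_1$ limits what a semiconductor spintronic device can do, and it is best measured in the device itself. Žutić, Fabian, and Das Sarma [1] proposed to read it from the spin-voltaic current [2] of a magnetic *p-n* junction. They also used the motion of the depletion edge with bias to eliminate the injected polarization. Their dc signal, however, contains $T_1$ only through the spin diffusion length $L_s=\sqrt{DT_1}$. The diffusivity $D$ must be supplied, along with the dimensions of a uniform $n$ region. Hanle precession [3], ac impedance [4] and ferromagnetic resonance [5] provide an independent clock, but $T_1$ then comes from fitting a model of the channel and its contacts. Spin absorption by the contacts can shift the fitted value by orders of magnitude [6]. Gates that confine spins have been used to probe $L_s$ [7] and to enhance spin signals [8], and a scanned micromagnet has been proposed for imaging lifetime variations [9]. We know of no electrical method that gives $T_1$ exactly with uncharacterized contacts, or that determines $T_1(x)$ when doping and diffusivity are also unknown.

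In this letter we show how to do both by moving a depletion edge with a separate gate while the injector and detector stay at fixed bias. The idea of eliminating an unknown apparatus by displacing a reflector along a line comes from microwave metrology [10]. For inhomogeneous samples we use the classical relation between second-order equations and the Schwarzian derivative [11]. Newton and Vega Coso [12] recently used that relation to reconstruct a one-dimensional diffusion from exit probabilities at two prescribed rates. In our problem the decay rate is itself an unknown function of position. What is new here is the measurement scheme, its inversion formulas, and the uniqueness results with a sharp count of frequencies.

We consider the magnetic *p-n* junction of Ref. [1] with transverse spin injection, and prolong its $n$ region into a dead end terminated by a nonmagnetic $p^+$ gate (Fig. 1). The injection is modulated at frequency $\omega>0$. The gate is reverse biased through a high impedance, so that no charge current flows in the dead end and the gate does not load the detector.

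```
               injector  contact
                  |         |
[ magnetic p ][            n region             : depleted ][ p+ gate ]
                                |               |
                               x=0             x=l
```

*FIG. 1. Scheme of the measurement. Everything to the left of $x=0$ may be unknown. The gate voltage sets the mirror position $x=\ell$.*

For $0<x<\ell$ let $N(x)$ be the electron density, $D(x)$ the diffusivity, and $\Gamma(x)=1/T_1(x)$. We assume one-dimensional spin diffusion and linear response. The built-in field balances the gradient of $N$, so a nonequilibrium polarization $u(x)e^{i\omega t}$ carries the spin flux $-ND\,\partial_xu$ and obeys

$$\partial_x(ND\,\partial_xu)=N\gamma u,\qquad \gamma=\Gamma+i\omega. \tag{1}$$

We use the coordinate $Q=\int_0^xN\,dx$ and denote $d/dQ$ by a prime. With $j=ND\,\partial_xu$ and $\rho=1/(N^2D)$,

$$j'=\gamma u,\qquad u'=\rho j. \tag{2}$$

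As in Ref. [1], the depletion edge is sharp and reflecting, so $j=0$ there. Its displacement in $Q$ is proportional to the change of the gate charge, which is measured electrically. The origin and unit of $Q$ are immaterial, since changing the unit only multiplies $\rho$ by a constant.

The region $x<0$ needs no model. By superposition, the spin flux it supplies and the complex amplitude $S$ of the detector current are

$$-j(0)=I_0-Y_0u(0),\qquad S=S_0+Gu(0). \tag{3}$$

The four constants contain the injection efficiency, the magnetic band splitting, spin absorption by all contacts, cable delays and crosstalk. They may depend arbitrarily on $\omega$. We require only that they do not depend on the gate voltage, that the device is passive ($\mathrm{Re}\,Y_0\ge0$), and that there is a spin signal ($GI_0\ne0$).

Let $(u_1,j_1)$ and $(u_2,j_2)$ solve Eq. (2) with initial values $(1,Y_0)$ and $(0,1)$, so that $u_1j_2-u_2j_1=1$. The physical solution is $u(0)(u_1,j_1)-I_0(u_2,j_2)$. Placing the mirror at $Q$ gives

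$$S(Q)=S_0+GI_0\,\frac{j_2(Q)}{j_1(Q)}. \tag{4}$$

Every nonzero solution satisfies $(\mathrm{Re}\,u^*j)'=\rho|j|^2+\Gamma|u|^2>0$. Hence $j_1\neq0$ for $Q>0$. Also, no such solution has $j=0$ at two points, so different mirror positions give different readings. Differentiating Eq. (4), we find

$$S'=\frac{\gamma}{j^2}, \tag{5}$$

where from now on $(u,j)=(u_1,j_1)/\sqrt{-GI_0}$. The apparatus enters $S'$ only by selecting one solution of Eq. (2).

We first take the swept range to be uniform and put $x=0$ at its beginning. With $k=\sqrt{\gamma/D}$, the polarization is proportional to $e^{-kx}+te^{kx}$, where $t=re^{-2k\ell}$ and $r$ is the reflection coefficient of the mirror. Equation (3) gives

$$S=S_0+\frac{GI_0}{Y_0+NDk\,(1-t)/(1+t)}.$$

This is a Möbius (fractional linear) function of $t$, and such functions preserve cross ratios. Record $S_1,\dots,S_4$ at equal steps of gate charge, and hence at equal steps $h$ of $\ell$. The corresponding values of $t$ form a geometric sequence with ratio $\lambda=e^{-2kh}$, so

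$$R\equiv\frac{(S_1-S_3)(S_2-S_4)}{(S_1-S_2)(S_3-S_4)}=\frac{(1+\lambda)^2}{\lambda}=4\cosh^2kh. \tag{6}$$

Write $kh=a+ib$. Since $(kh)^2=h^2(1/T_1+i\omega)/D$, we obtain

$$T_1=\frac1\omega\,\frac{2ab}{a^2-b^2}. \tag{7}$$

*Four readings and the frequency determine $T_1$, with no other input.* The measured $R$ fixes $a>0$ uniquely and $b$ modulo $\pi$. Because $0<b<a$, there is no ambiguity when $a\le\pi$, a condition that the data themselves verify. If $h$ is known, we also obtain $D=\omega h^2/2ab$.

The coefficient $r$ has dropped out. Equation (7) therefore survives a Debye tail or spin flips at the mirror, provided that the mirror moves rigidly and $r\neq0$. Three readings would not be enough, since $S_0$, $GI_0$ and $Y_0$ could absorb a small change of $T_1$.

To find the sensitivity we use $\delta\ln R=2\tanh(kh)\,\delta(kh)$ and $\arctan\omega T_1=2\arg kh$. If each difference in Eq. (6) has relative error at most $\epsilon$, then to first order

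$$\frac{|\delta T_1|}{T_1}\le\left(\omega T_1+\frac1{\omega T_1}\right)\frac{4\epsilon}{|kh\tanh kh|}. \tag{8}$$

As an illustration we evaluate these formulas for the GaAs parameters of Ref. [1]: $D=103.6$ cm$^2$s$^{-1}$, $N=5\times10^{15}$ cm$^{-3}$ and $T_1=0.04$ ns. Then $\omega T_1=1$ at 4.0 GHz. A step $h=0.5\ \mu$m gives $kh\approx0.853+0.353i$ and $R\approx6.33+3.46i$. For a relative permittivity of 12.9, depletion widths from 0.7 to 2.2 $\mu$m require total potential drops from 1.7 to 17 V, with a peak field of $1.5\times10^5$ V/cm. Equation (8) becomes $|\delta T_1|/T_1\lesssim11.4\,\epsilon$. The method trades calibration for dynamic range. For a matched device ($Y_0=NDk$) the smallest difference is $|\lambda|^2\approx0.03$ of the largest consecutive one, so $\epsilon=1\%$ requires resolving $3\times10^{-4}$ of the latter.

We next allow $N$, $D$ and $T_1$ to vary with depth. A fixed geometry cannot in general separate such variation from relaxation. Consider a channel with $N\propto e^{2\beta x}$, constant $D$ and $T_1$, and end contacts that absorb spin with velocities $v_1$ (left) and $v_2$ (right). The Liouville substitution $u=e^{-\beta x}w$ turns Eq. (1) into the equation of a uniform channel with relaxation rate $1/T_1+D\beta^2$ and velocities $v_1+D\beta$ and $v_2-D\beta$. For $0<\beta\le v_2/D$ both devices are physical, and up to a constant gain they respond identically at every frequency.

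The moving mirror removes this ambiguity. Where $\rho$ is continuous and $\Gamma$ is twice continuously differentiable, Eq. (5) gives $S''/S'=\Gamma'/\gamma-2\gamma u/j$. Differentiating again and using Eq. (2), we find that all terms containing $u/j$ cancel in the Schwarzian derivative:

$$\Sigma\equiv\left(\frac{S''}{S'}\right)'-\frac12\left(\frac{S''}{S'}\right)^2=-2\rho\gamma+\frac{\Gamma''}{\gamma}-\frac32\left(\frac{\Gamma'}{\gamma}\right)^2. \tag{9}$$

The right side depends only on the material at the mirror. In particular, where $T_1$ is constant, $\omega T_1=\mathrm{Im}\,\Sigma/\mathrm{Re}\,\Sigma$ for any doping and diffusivity profiles.

For smooth profiles $\Sigma$ is measured by the same four readings, with a small step $\eta$ in $Q$. Both $R$ and $\Sigma$ are Möbius invariant, so we may take $S=\xi+\Sigma\xi^3/6+O(\xi^4)$, with $\xi$ measured from the midpoint. Inserting $\xi=\pm\eta/2,\pm3\eta/2$ gives

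$$R=4-2\eta^2\Sigma+O(\eta^4). \tag{10}$$

Odd orders are absent because reversing the order of the readings leaves $R$ unchanged.

At a given depth, Eq. (9) is a real cubic in $z=i\omega$ divided by $(z+\Gamma)^2$. We measure $\Sigma$ at three distinct frequencies and solve the six real linear equations

$$(z^2+B_1z+B_0)\,\Sigma=A_3z^3+A_2z^2+A_1z+A_0,\qquad z=i\omega_1,i\omega_2,i\omega_3, \tag{11}$$

for real $A_i$ and $B_i$. A solution exists by Eq. (9). For any solution, the difference of the two sides, multiplied by $(z+\Gamma)^2$, is a real polynomial of degree at most five. It has the six zeros $\pm i\omega_m$, so Eq. (11) holds for all $z$. Comparison with $\Sigma=-2\rho(z+\Gamma)+O(1/z)$ then gives

$$\frac1{T_1}=\frac{A_2}{A_3}-B_1,\qquad \frac1{N^2D}=-\frac{A_3}{2}. \tag{12}$$

Standard capacitance-voltage profiling [13] with the same gate converts $Q$ to $x$ and supplies $N$, and hence $D(x)$.

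Layered samples need not be smooth, and fewer frequencies may be available. We therefore allow $\Gamma$ and $\rho$ to be any piecewise continuous functions, bounded above and away from zero, on an arbitrarily short swept window. Two such profiles *fit the same data* at $\omega$ if each reproduces $S(Q)$ on the window with its own constants in Eq. (3). We show the following.

*(i) Two profiles that fit the same data at one frequency either coincide or have equal $T_1$ at no more than one depth.*

*(ii) Two profiles that fit the same data at three frequencies coincide.*

*(iii) For any two frequencies there are distinct smooth profiles that fit the same data at both.*

To prove (i), mark the second profile with a tilde. Equation (5) requires $\gamma/j^2=\tilde\gamma/\tilde j^2$. The functions $\phi=\tilde j/j$ and $\psi=\tilde u/j-u/\tilde j$ are continuous even where the profiles jump, and by Eq. (2) they satisfy

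$$\phi^2=\tilde\gamma/\gamma,\qquad \phi'=\tilde\gamma\psi,\qquad \psi'=\tilde\rho\phi-\rho/\phi. \tag{13}$$

Both $\gamma$ and $\tilde\gamma$ lie in the first quadrant, so we can choose the sign of $(\tilde u,\tilde j)$ to make $\chi=\arg\phi$ obey $|\chi|<\pi/4$. The lifetimes agree exactly where $\phi=1$. Elsewhere $\chi\ne0$, and the imaginary part of $\tilde\gamma=\phi^2\gamma$ gives

$$\Gamma=\omega\,\frac{1-\mathrm{Re}\,\phi^2}{\mathrm{Im}\,\phi^2}. \tag{14}$$

Put $\Delta=\tilde\Gamma-\Gamma$, $E=-\mathrm{Im}(\phi+1/\phi)$ and $H=-\mathrm{Im}\,\psi$. By Eq. (13), $(\phi+1/\phi)'=\Delta\psi$ with $\Delta$ real. Therefore

$$E=\left(|\phi|^{-1}-|\phi|\right)\sin\chi,\qquad E'=\Delta H,\qquad H'=-\left(\tilde\rho|\phi|+\rho/|\phi|\right)\sin\chi. \tag{15}$$

Consider a maximal interval on which $\phi\ne1$. There $\chi$ has one sign, and after exchanging the profiles if necessary, $\Delta>0$. As $\Gamma$ increases, $|\gamma|$ increases and $\arg\gamma$ decreases, at rates bounded above and away from zero. Thus $|\phi|-1$ and $-\chi$ lie between positive constant multiples of $\Delta$, and by Eq. (15) so do $y=\sqrt E$ and $H'$. It follows that

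$$y'=c_1H,\qquad H'=c_2y, \tag{16}$$

where $c_1=\Delta/2y$ and $c_2=H'/y$ lie between positive constants.

This has two consequences. First, $(yH)'=c_1H^2+c_2y^2>0$, so $y$ cannot vanish at both ends of the interval. Second, $y$ and $H$ cannot vanish together at one end, since the linear system would then force $y\equiv0$. Now suppose that $\phi=1$ at two points. By the first consequence, $\phi=1$ everywhere between them, so $\psi=H=0$ there. By the second, the stretch on which $\phi=1$ cannot end inside the window. Hence $\phi\equiv1$ and $\psi\equiv0$, and Eq. (13) gives $\tilde\rho=\rho$. This proves (i).

A single frequency therefore fixes the whole profile in two common situations. If $T_1$ is known to be constant on some stretch, such as a buffer layer, Eq. (9) gives its value there and (i) determines the rest. If the true $T_1$ jumps at two or more interfaces inside the window, no prior knowledge is needed. Indeed, Eq. (14) makes $\Gamma$ continuous wherever $\phi\neq1$, so every jump is a point of agreement.

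To prove (ii), suppose that $\Delta\ne0$ on an interval where all four coefficients are continuous. There $\phi$ and $\psi$ are $C^1$. By Eq. (14), $\Gamma$ is $C^1$, and so is $\tilde\gamma=\phi^2\gamma$. Then $\phi'=\tilde\gamma\psi$ is $C^1$, and repeating the argument shows that $\Gamma$ and $\tilde\Gamma$ are $C^2$. Equation (9) thus applies to both profiles. At each depth,

$$F(z)=(z+\Gamma)^2(z+\tilde\Gamma)^2\,[\tilde\Sigma(z)-\Sigma(z)]$$

is a real polynomial of degree at most five. Its coefficients of $z^5$ and $z^4$ are

$$F_5=2(\rho-\tilde\rho),\qquad F_4=(3\Gamma+2\tilde\Gamma)F_5-2\tilde\rho\Delta. \tag{17}$$

Equal data at three frequencies give $F$ six zeros. Then $F\equiv0$ and $\Delta=0$, a contradiction. The lifetimes therefore agree, and (i) completes the proof.

Equation (17) also controls the effect of noise. Lagrange interpolation at the six points bounds $F_4$ and $F_5$, and hence $|\Delta|$, by a constant times $\max_m|\tilde\Sigma(i\omega_m)-\Sigma(i\omega_m)|$. Suppose that the profiles are smooth, with fixed bounds on the first five derivatives of $S$ and on $1/|S'|$. By Eq. (10), a reading error $\nu$ changes $\Sigma$ by $O(\eta^2+\nu/\eta^3)$. Choosing $\eta\propto\nu^{1/5}$ bounds the error of $T_1$ in the interior of the window by $O(\nu^{2/5})$.

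To prove (iii), let $P(z)=(z^2+\omega_1^2)(z^2+\omega_2^2)$ and seek two profiles with

$$F(z)=P(z)\,[\kappa_1(z+\Gamma)+\kappa_2(z+\tilde\Gamma)].$$

We match the partial fractions of $\tilde\Sigma-\Sigma$ with those of $F/[(z+\Gamma)^2(z+\tilde\Gamma)^2]$. The double poles require

$$\kappa_1=\frac{3\Delta\,\tilde\Gamma'^2}{2P(\tilde\Gamma)},\qquad \kappa_2=\frac{3\Delta\,\Gamma'^2}{2P(\Gamma)}.$$

The simple poles prescribe $\Gamma''$ and $\tilde\Gamma''$ as smooth functions of $\Gamma,\tilde\Gamma,\Gamma',\tilde\Gamma'$ when $\Delta\neq0$. These differential equations have a local solution for any initial data at $Q=0$ with $\tilde\Gamma>\Gamma>0$ and nonzero slopes. The polynomial part is matched by Eq. (17), with $F_5=\kappa_1+\kappa_2$ and $F_4=\kappa_1\Gamma+\kappa_2\tilde\Gamma$:

$$2\tilde\rho\Delta=2(\Gamma+\tilde\Gamma)\kappa_1+(3\Gamma+\tilde\Gamma)\kappa_2>0,\qquad \rho=\tilde\rho+\tfrac12(\kappa_1+\kappa_2)>0.$$

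Both profiles are thus admissible, and their Schwarzians agree at $\omega_1$ and $\omega_2$. Functions with equal Schwarzians differ by a Möbius map [11], which the constants in Eq. (3) absorb. Both devices can be taken passive. At $Q=0$ the definitions of $\phi$ and $\psi$ give $1/\tilde Y_0=\psi/\phi+1/(\phi^2Y_0)$, where $\phi$ and $\psi$ are fixed by the profiles through Eq. (13). Since $\mathrm{Re}\,\phi^{-2}>0$, this has a positive real part for small positive $Y_0$. This proves (iii).

We have shown that a movable depletion edge turns the spin-voltaic determination of $T_1$ into an absolute measurement, and that it resolves $T_1$ in depth. The results are exact within Eqs. (2) and (3), but the scheme has not been tested experimentally. Its main requirement is that the gate affect the signal only through the mirror, which in a uniform sample can be checked by requiring a fifth reading to reproduce $R$. Depth profiling also relies on a sharp edge, so it cannot resolve features finer than the Debye length (about 60 nm in our example), and it is more sensitive to noise than Eq. (7). Since Eq. (3) describes any linear injector and detector, the method applies equally to ferromagnetic tunnel contacts and to optical injection.

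---

[1] I. Žutić, J. Fabian, and S. Das Sarma, Appl. Phys. Lett. **82**, 221 (2003); arXiv:cond-mat/0205177.

[2] I. Žutić, J. Fabian, and S. Das Sarma, Phys. Rev. Lett. **88**, 066603 (2002); J. Fabian, I. Žutić, and S. Das Sarma, Phys. Rev. B **66**, 165301 (2002).

[3] M. Johnson and R. H. Silsbee, Phys. Rev. Lett. **55**, 1790 (1985); X. Lou *et al.*, Nature Phys. **3**, 197 (2007).

[4] E. I. Rashba, Appl. Phys. Lett. **80**, 2329 (2002); D. Kochan, M. Gmitra, and J. Fabian, Phys. Rev. Lett. **107**, 176604 (2011).

[5] C. Liu *et al.*, Nature Commun. **7**, 10296 (2016).

[6] T. Maassen, I. J. Vera-Marun, M. H. D. Guimarães, and B. J. van Wees, Phys. Rev. B **86**, 235408 (2012); see also E. Sosenko, H. Wei, and V. Aji, Phys. Rev. B **89**, 245436 (2014); L. O'Brien *et al.*, Phys. Rev. B **94**, 094431 (2016).

[7] S. M. Frolov *et al.*, Phys. Rev. Lett. **102**, 116802 (2009); "Gate voltage control over spin relaxation length," arXiv:1208.3106.

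[8] M. Oltscher *et al.*, Nature Commun. **8**, 1807 (2017); arXiv:1706.05239.

[9] V. P. Bhallamudi, A. J. Berger, D. E. Labanowski, D. Stroud, and P. C. Hammel, arXiv:1010.3747.

[10] A. Lewandowski *et al.*, IEEE Trans. Microwave Theory Tech. **65**, 905 (2017); Z. Hatab *et al.*, Sensors **23**, 4548 (2023), and references therein.

[11] E. Hille, *Ordinary Differential Equations in the Complex Domain* (Wiley, New York, 1976), Chap. 10.

[12] T. Newton and J. A. Vega Coso, arXiv:2611.27853.

[13] S. M. Sze, *Physics of Semiconductor Devices*, 2nd ed. (Wiley, New York, 1981).
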